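# Degenerations of complexes of projectives from a single cokernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Marquardt's characterization of orbit closures in varieties of complexes of projective modules. A degeneration from $M$ to $N$ gives a matrix of power series $g$ acting on $L=M[[t]]$. The required sequence $0\to N\to M\oplus Z\to Z\to 0$ is the sequence of quotients of $tgL\subset gL\subset L$, and $Z=\operatorname{coker} g$ automatically has projective terms. We also prove the version for the homotopy category.

## 1. Statements and previous work

Let $k$ be an algebraically closed field and $\Lambda$ a finite-dimensional $k$-algebra. Write $\mathsf C^b$ for the category of bounded complexes of finitely generated projective $\Lambda$-modules, and $\mathsf K^b$ for its homotopy category. Short exact sequences in $\mathsf C^b$ are exact, hence split, in each degree. For a module $X$, let $\operatorname{add}X$ be the class of direct summands of finite direct sums of copies of $X$.

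Fix a finite-dimensional graded projective module $P=\bigoplus_i P^i$, and put

$$
E=\prod_i\operatorname{End}_\Lambda(P^i),\qquad
H=\prod_i\operatorname{Hom}_\Lambda(P^i,P^{i+1}),\qquad
\mathcal C_P=\{d\in H: d^2=0\}.
$$

We identify a complex $M=(P,d_M)$ with the point $d_M\in\mathcal C_P$. The group $G_P=E^\times$ acts on $\mathcal C_P$ by conjugation, and its orbits are the isomorphism classes.

**Theorem A** ([M, Theorem 2.8]). *For $M,N\in\mathcal C_P$ the following are equivalent.*

- (i) $N\in\overline{G_P\cdot M}$.
- (ii) *There is an exact sequence $0\to N\to M\oplus Z\to Z\to0$ with $Z\in\mathsf C^b$.*
- (iii) *There is an exact sequence $0\to Z\to M\oplus Z\to N\to0$ with $Z\in\mathsf C^b$.*

*In (ii) and (iii) one can choose $Z$ with $Z^i\in\operatorname{add}P^i$ for all $i$. In particular, if $P$ is supported in $[a,b]$, then $Z$ can be chosen supported in $[a,b]$.*

For the homotopy version, let $J$ be $\mathbb Z$ or a finite interval, and fix a class $c\in K_0(\operatorname{proj}\Lambda)$, called the $g$-vector. Consider the graded projectives $P$ supported in $J$ with $\sum_i(-1)^i[P^i]=c$. Marquardt's ind-variety and ind-group are

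$$
\mathcal K^J_c=\varinjlim\mathcal C_P,\qquad \mathcal G=\varinjlim G_P .
$$

The transition maps are $X\mapsto X\oplus T$ and $h\mapsto h\oplus 1_T$, with $T$ contractible. A subset of $\mathcal K_c^J$ is closed if and only if its preimage in every $\mathcal C_P$ is closed. To make the transition maps commute strictly, one orders the added summands, for instance by passing to a cofinal chain. Our proof applies to any such choice.

**Theorem B** ([M, Theorems 3.22 and 3.24]). *For $M,N\in\mathcal K^J_c$ the following are equivalent.*

- (i′) $\mathcal G\cdot N\subset\overline{\mathcal G\cdot M}$.
- (ii′) *There is a distinguished triangle $N\to M\oplus Z\to Z\to N[1]$ in $\mathsf K^b$.*
- (iii′) *There is a distinguished triangle $Z\to M\oplus Z\to N\to Z[1]$ in $\mathsf K^b$.*

*In (ii′) and (iii′) one can choose $Z$ supported in $J$. Condition (i′) does not change when $J$ is enlarged.*

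### Previous proofs

For module varieties, Riedtmann [R] showed that such exact sequences give degenerations, and Zwara [Z] proved the converse. Zwara first uses the orbit closure theorem of Grunewald and O'Halloran [GO] to obtain a family $Y$ over a discrete valuation ring. He then constructs suitable direct complements to prove that

$$Y/t^{h+1}Y\cong M\oplus Y/t^hY\qquad\text{for large }h.$$

Jensen, Su and Zimmermann [JSZ] carried this stabilization argument over to complexes of projectives. Their theorems concern triangles of right bounded complexes, but for bounded $P$ the proofs of their Theorems 1 and 2 pass through (i)⇔(ii).

Marquardt [M] formulated Theorems A and B. Her proof also uses [GO] and Zwara's stabilization. It then replaces $Z$ by a minimal approximation, after proving that complexes of projectives form a contravariantly finite subcategory.

For modules, Yoshino [Y, Theorem 2.2] found an argument without stabilization. One embeds the constant family into $Y$, takes $Z$ to be the cokernel, and proves that a resulting extension of $Z$ by $M$ splits. Triangulated versions, using the octahedral axiom, appear in [JMS, Theorem 5.2] and [SZ, §3.1]. The latter needs a further induction to place $Z$ in the required subcategory.

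### What is new

The contribution is the proof of the hard implication (i)⇒(ii) in Section 2. It makes three simplifications.

1. **No orbit closure theorem is needed.** The graph of the orbit map is stable under scaling the group element, so its affine closure contains $(0,d_N)$. A curve through this point supplies the power series we need, with no compactification and no denominators to clear.
2. **The middle term is visibly a direct sum.** We embed the varying family into the constant family, reversing the direction used in the proofs above. The stabilization or splitting argument is replaced by the identity $M[[t]]=M\oplus tM[[t]]$.
3. **The cokernel needs no modification.** One isomorphism, $Z\oplus Q\cong Q$, shows that its terms are projective and controls its support.

Taking a cokernel is Yoshino's idea, and Step 2 below is a dual form of his construction. Step 3 rests on the fact that an inclusion of lattices splits once the action of $t$ is forgotten, which is also used in [JMS, SZ]. Section 3 is Riedtmann's argument, and the passage from triangles to exact sequences in Section 4 follows [JSZ].

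None of the cited results is assumed. We use only textbook commutative algebra and, for Theorem B, the Krull–Schmidt theorem and the basic properties of mapping cones.

## 2. From a degeneration to an exact sequence

The only geometric input is the standard existence of a formal arc through a point. We include its proof.

**Lemma 1.** *Let $A$ be a finitely generated commutative $k$-domain, $\mathfrak m$ a maximal ideal, and $0\ne\delta\in A$. There is a $k$-algebra homomorphism $A\to k[[t]]$ that sends $\mathfrak m$ into $(t)$ and does not kill $\delta$.*

*Proof.* Factor out a prime that is maximal among those contained in $\mathfrak m$ and not containing $\delta$. We may then assume that every nonzero prime inside $\mathfrak m$ contains $\delta$. If $\mathfrak m=0$, then $A=k$ and we are done.

Otherwise, the height one primes inside $\mathfrak m$ are minimal over $(\delta)$, so there are finitely many. They cover $\mathfrak m$ by Krull's principal ideal theorem, so $\mathfrak m$ is one of them by prime avoidance. Thus $A$ is the coordinate ring of an irreducible curve. It embeds in the completed local ring of the normalization at a point over $\mathfrak m$, and that ring is $k[[t]]$. ∎

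### Proof of (i)⇒(ii)

**Step 1: a matrix of power series.** Let $\Gamma\subset E\times H$ be the closure of

$$\{(g,\;g^{-1}d_Mg): g\in G_P\}.$$

It is irreducible because $G_P$ is open in the vector space $E$. Every point $(g,d)\in\Gamma$ satisfies $gd=d_Mg$. The function $\det g$, computed on the vector space $P$, is not identically zero on $\Gamma$.

For $g\in G_P$, the point $(\lambda g,\,g^{-1}d_Mg)$ lies in $\Gamma$ for all $\lambda\in k^\times$, hence also for $\lambda=0$. So $\Gamma$ contains $\{0\}\times G_P\cdot M$, and by (i) it contains $(0,d_N)$.

Apply Lemma 1 to $k[\Gamma]$ at this point, with $\delta=\det g$. We obtain $g\in E[[t]]$ and $d\in H[[t]]$ such that

$$
gd=d_Mg,\qquad d(0)=d_N,\qquad \det g\neq0. \tag{1}
$$

**Step 2: the exact sequence.** Let $L=M[[t]]$, that is, $P[[t]]$ with the differential $d_M$ applied to each coefficient. By (1), $gL$ is a subcomplex of $L$. Put

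$$Z=L/gL .$$

The inclusions $tgL\subset gL\subset L$ give an exact sequence of complexes of $\Lambda$-modules

$$
0\longrightarrow gL/tgL\longrightarrow L/tgL\longrightarrow Z\longrightarrow0. \tag{2}
$$

By (1), $g$ is an isomorphism of complexes $(P[[t]],d)\to gL$. It commutes with $t$, so reducing modulo $t$ gives

$$gL/tgL\cong N.$$

Since $L=M\oplus tL$ as complexes of $\Lambda$-modules, and $tgL\subset tL$, we also have

$$L/tgL=M\oplus (tL/tgL)\cong M\oplus Z.$$

So (2) has the form $0\to N\to M\oplus Z\to Z\to0$.

**Step 3: the terms of $Z$.** Cramer's rule gives $(\det g)L\subset gL$, so $Z$ is finite-dimensional. Write

$$V=P((t))=L\oplus Q,\qquad Q=\bigoplus_{n\ge1}t^{-n}P .$$

Since $\det g\ne0$, the map $g$ is an automorphism of the graded $\Lambda$-module $V$. Hence, as graded $\Lambda$-modules,

$$
Z\oplus Q\;\cong\;V/gL\;\cong\;V/L\;\cong\;Q .
$$

Thus $Z^i$ is a direct summand of $Q^i$, which is a direct sum of copies of $P^i$. Being finite-dimensional, this summand lies in a finite partial sum, and the projection onto it restricts to that sum. Therefore $Z^i\in\operatorname{add}P^i$, and in particular $Z\in\mathsf C^b$. ∎

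**Example.** Let $M=(P^0\xrightarrow{f}P^1)$ and $N=(P^0\xrightarrow{0}P^1)$. Then (1) holds with $g=(t,1)$ and $d=tf$. The cokernel $Z$ is $P^0$, placed in degree $0$.

## 3. The remaining implications of Theorem A

### Proof of (ii)⇒(i)

Consider an exact sequence

$$0\to N\xrightarrow{\;j\;}M\oplus Z\xrightarrow{(\alpha,\ \beta)}Z\to0$$

with $Z\in\mathsf C^b$ arbitrary. It splits in each degree, so there is a map of graded $\Lambda$-modules $r:M\oplus Z\to P$ with $rj=1$. For $\lambda\in k$ define

$$
p_\lambda=(\alpha,\ \beta-\lambda):M\oplus Z\to Z,\qquad
h_\lambda=\binom{r}{p_\lambda}:M\oplus Z\to P\oplus Z .
$$

The map $h_0$ is bijective, so $h_\lambda$ is bijective for $\lambda$ in an open neighbourhood $U\subset k$ of $0$. For $\lambda\in U$, the map $j_\lambda(x)=h_\lambda^{-1}(x,0)$ is an isomorphism of graded modules $P\to\ker p_\lambda$, whose inverse is the restriction of $r$.

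Since $p_\lambda$ is a chain map, its kernel is a subcomplex. Transporting the differential of this kernel to $P$ gives a morphism of varieties

$$U\to\mathcal C_P,\qquad \lambda\mapsto d_\lambda=r\,d_{M\oplus Z}\,j_\lambda .$$

We have $j_0=j$, so $d_0=d_N$. If $\lambda$ is not an eigenvalue of $\beta$, the projection $\ker p_\lambda\to M$ is an isomorphism of complexes. So $d_\lambda\in G_P\cdot M$ for all but finitely many $\lambda\in U$. These values are dense in $U$, and hence $d_N\in\overline{G_P\cdot M}$. ∎

### Proof of (i)⇔(iii)

Apply $(-)^*=\operatorname{Hom}_\Lambda(-,\Lambda)$ termwise and reverse the degrees. This is an exact duality between bounded complexes of finitely generated projectives over $\Lambda$ and over $\Lambda^{\mathrm{op}}$.

The linear map $d\mapsto d^*$ gives an isomorphism $\mathcal C_P\to\mathcal C_{P^*}$ that matches the orbits, so the duality preserves (i). It exchanges (ii) and (iii), and it preserves the condition that $Z^i\in\operatorname{add}P^i$ for all $i$. The claim therefore follows from (i)⇔(ii) over $\Lambda^{\mathrm{op}}$. This completes the proof of Theorem A. ∎

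## 4. The homotopy category

We need one well-known fact; compare [JSZ, Lemma 1].

**Lemma 2.** *If $X,Y\in\mathsf C^b$ are homotopy equivalent and $X^i\cong Y^i$ for all $i$, then $X\cong Y$ in $\mathsf C^b$.*

*Proof.* Let $f:X\to Y$ be a homotopy equivalence, and let $\iota$ be the inclusion of $X$ into the contractible complex $T=\operatorname{Cone}(1_X)$. The map $\binom f\iota:X\to Y\oplus T$ is a degreewise split monomorphism and a homotopy equivalence. Its cokernel $T'$ is therefore contractible.

Let $s$ be a graded section of $Y\oplus T\to T'$, and let $h$ be a contraction of $T'$. Then $d_{Y\oplus T}\,sh+sh\,d_{T'}$ is both a section and a chain map. Hence

$$X\oplus T'\cong Y\oplus T.$$

By Krull–Schmidt cancellation, $T^i\cong T'^i$ for all $i$.

A contractible complex in $\mathsf C^b$ is determined up to isomorphism by its terms. Indeed, it is a direct sum of complexes $B^i\xrightarrow{1}B^i$ in degrees $i-1,i$. Its $i$-th term is $B^i\oplus B^{i+1}$, and $B^i=0$ for $i\ll0$, so cancellation determines the $B^i$ successively.

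Thus $T\cong T'$, and Krull–Schmidt cancellation for complexes gives $X\cong Y$. ∎

**Proposition 3.** *For $M,N\in\mathcal C_P$, we have (ii)⇔(ii′) and (iii)⇔(iii′), with the same $Z$.*

*Proof.* A degreewise split exact sequence gives a distinguished triangle. Conversely, a distinguished triangle $A\to B\to C\xrightarrow{w}A[1]$ gives an exact sequence

$$0\to A\to X\to C\to0,\qquad X=\operatorname{Cone}(w)[-1],$$

where $X$ is homotopy equivalent to $B$. For the triangles in (ii′) and (iii′), we have $B=M\oplus Z$ and $X^i\cong N^i\oplus Z^i=B^i$. So $X\cong M\oplus Z$ by Lemma 2. ∎

### Proof of Theorem B

Fix $M$, and let $D$ be the set of all $N\in\mathcal K^J_c$ satisfying (ii′). Membership depends only on the homotopy type of $N$, so $D$ is well defined and $\mathcal G$-stable. It contains $M$, as we may take $Z=0$.

Choose a stage of the direct system containing a representative of $M$, and keep only the stages above it. This does not change the limit. Write $M_P$ for the resulting representative of $M$ in $\mathcal C_P$, and $\varphi_P:\mathcal C_P\to\mathcal K^J_c$ for the canonical map. Theorem A and Proposition 3 give

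$$
\varphi_P^{-1}(D)=\overline{G_P\cdot M_P}\qquad\text{at every stage }P. \tag{3}
$$

So $D$ is closed, and therefore $\overline{\mathcal G\cdot M}\subset D$. Conversely, by (3) and the continuity of the maps $\varphi_P$,

$$
D=\bigcup_P\varphi_P\big(\overline{G_P\cdot M_P}\big)\subset\overline{\mathcal G\cdot M}.
$$

Thus $D=\overline{\mathcal G\cdot M}$. Since $D$ is $\mathcal G$-stable, this proves (i′)⇔(ii′). Defining $D$ by (iii′) instead proves (i′)⇔(iii′) in the same way.

If these conditions hold, (3) gives a degeneration in some $\mathcal C_P$ with $P$ supported in $J$. Theorem A then supplies $Z$ supported in $J$. Finally, (ii′) does not involve $J$, so enlarging $J$ does not change (i′). ∎

**Remark.** Equation (3) also shows that the union of the orbit closures at the finite stages is closed, as asserted in [M, Proposition 3.18(3)]. This needs an argument, since a priori the union meets a fixed stage only in an increasing union of closed sets.

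## References

[GO] F. Grunewald and J. O'Halloran, *A characterization of orbit closure and applications*, J. Algebra 116 (1988), 163–175.

[JMS] B. T. Jensen, D. Madsen and X. Su, *Degeneration of A-infinity modules*, Trans. Amer. Math. Soc. 361 (2009); arXiv:0705.3948.

[JSZ] B. T. Jensen, X. Su and A. Zimmermann, *Degenerations for derived categories*, J. Pure Appl. Algebra 198 (2005), 281–295; arXiv:math/0409570.

[M] J. Marquardt, *Degenerations of chain complexes*, arXiv:2609.28051 (2026).

[R] C. Riedtmann, *Degenerations for representations of quivers with relations*, Ann. Sci. École Norm. Sup. (4) 19 (1986), 275–301.

[SZ] M. Saorín and A. Zimmermann, *An axiomatic approach for degenerations in triangulated categories*, Appl. Categ. Structures 24 (2016); arXiv:1506.02878.

[Y] Y. Yoshino, *On degenerations of modules*, J. Algebra 278 (2004), 217–226.

[Z] G. Zwara, *Degenerations of finite-dimensional modules are given by extensions*, Compositio Math. 121 (2000), 205–218.

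Statement numbers refer to the arXiv versions where these are listed.
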